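\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.0in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Homologically independent embedded totally geodesic surfaces]{Homologically independent closed embedded totally geodesic surfaces in Bianchi orbifolds}
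\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jung and Reid showed that for large $d$ the orbifold $\HH^3/\PSL(2,\OO_d)$ contains at least $cd$ closed embedded totally geodesic surfaces. We show that the surfaces can be required to be linearly independent in cuspidal cohomology, and we give an asymptotic formula for the largest number of independent ones. Its error term is of lower order for almost all $d$, and for all $d$ if one uses the recently announced zero-free half-plane for Dirichlet $L$-functions. For prime discriminants we prove that every immersed totally geodesic surface is homologous to a rational combination of embedded ones, and that the same statement for closed surfaces fails for at least three quarters of these discriminants.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $d>0$ be square-free, and let $K=\Q(\sqrt{-d})$ have ring of integers $\OO=\OO_d$ and discriminant $-\Delta$. The Bianchi group is $\Gamma_d=\PSL(2,\OO_d)$, and the Bianchi orbifold is $\Omega_d=\HH^3/\Gamma_d$. By a totally geodesic surface we mean an immersed totally geodesic $2$-orbifold of finite area. It is \emph{embedded} if its distinct lifts to $\HH^3$ are disjoint.

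The main theorem of Jung and Reid \cite[Theorem 1.1]{JR} says that, for large $d$, the number of closed embedded totally geodesic surfaces in $\Omega_d$ is at least $cd$ and is $O_\epsilon(d^{1+\epsilon})$. Lowry-Duda and Zubrilina \cite{LDZ} have since shown that $c=1/80000$ is admissible for $d\ge 10^{100}$, and that there are exactly $41$ values of $d$ for which no such surface exists.

These results show that the surfaces are distinct, but do not address their homology classes. A totally geodesic surface with a chosen side defines, by intersection number, a class in $H^1(\Gamma_d,\Q)$, which is cuspidal if the surface is closed (see \S\ref{classes}). Let $b(d)$ be the largest number of closed embedded totally geodesic surfaces in $\Omega_d$ whose classes are \emph{linearly independent}. Our main result strengthens the lower bound of Jung and Reid to a lower bound for $b(d)$, and finds the correct constant. Write $\Delta_p$ for the largest power of the prime $p$ dividing $\Delta$, and set
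\[
\kappa(d)=\frac18\prod_{p\mid\Delta}\left(1+\frac1{\Delta_p^{2}}\right)-\frac1{12},
\qquad
\Pi(d)=\prod_{\substack{\ell\le\Delta\\ \ell\text{ prime, inert in }K}}\left(1-\frac1\ell\right).
\]

\begin{theorem}\label{main}
As $d\to\infty$, the orbifold $\Omega_d$ contains at least $(\frac1{64}-o(1))\Delta$ closed embedded totally geodesic surfaces that are linearly independent in cuspidal cohomology. Moreover,\footnote{Unless stated otherwise, implied constants are absolute, or depend only on $\epsilon$ when $\epsilon$ appears.}
\[
b(d)=\kappa(d)\Delta+O\left(\Delta\,\Pi(d)+\Delta\frac{\log\log\Delta}{\log\Delta}\right).
\]
\end{theorem}

The product $\Pi(d)$ is small unless the Dirichlet $L$-function of $K$ has a zero near the line $\mathrm{Re}(s)=1$. This gives the following.

\begin{corollary}\label{asymp}
For each $\epsilon>0$, the formula
\[
b(d)=\kappa(d)\Delta+O_\epsilon\left(\Delta\sqrt{\frac{\log\log\Delta}{\log\Delta}}\right)
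\]
holds for all but $O_\epsilon(X^\epsilon)$ square-free $d\le X$. It holds for every $d$, with an absolute constant, given the theorem of \cite{OAI} that no Dirichlet $L$-function vanishes in $\mathrm{Re}(s)>7/8$.
\end{corollary}

The paper \cite{OAI} is a recent preprint, and we use it only for the last sentence of the corollary. Since $\kappa(d)>1/24$, and $\kappa(d)\to1/24$ along prime discriminants, that sentence shows that the best constant in place of $1/64$ is $1/24$.

When cusps are allowed the term $\Pi(d)$ disappears. We also find how much cohomology is obtained when the surfaces need not be embedded.

\begin{theorem}\label{main2}
\begin{enumerate}
\item The embedded totally geodesic surfaces in $\Omega_d$ span a subspace of $H^1(\Gamma_d,\Q)$ of dimension $\kappa(d)\Delta+O(\Delta\log\log\Delta/\log\Delta)$.
\item The immersed ones span a subspace of dimension $\frac1{24}\prod_{p\mid\Delta}(\Delta_p+1)+O(\Delta^{1/2+\epsilon})$.
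\end{enumerate}
\end{theorem}

For prime $\Delta$ the three main terms above agree asymptotically, and one can ask whether the subspaces agree exactly. The answer depends on whether cusps are allowed.

\begin{theorem}\label{main3}
Let $d\equiv3\pmod4$ be prime.
\begin{enumerate}
\item The class of every immersed totally geodesic surface in $\Omega_d$ is a rational combination of classes of embedded ones.
\item If $d\not\equiv19\pmod{24}$ and $d$ is large, then there is a closed immersed totally geodesic surface whose class is not a rational combination of classes of closed embedded ones.
\end{enumerate}
\end{theorem}

We do not know whether the conclusion of (2) holds for $d\equiv19\pmod{24}$.

\section{Further context and consequences}\label{context}

\subsection{Cuspidal cohomology}
Lower bounds for the cuspidal cohomology of $\Gamma_d$ were obtained from Lefschetz numbers by Rohlfs \cite{Roh}, and from base change by Finis, Grunewald and Tirao \cite{FGT}. The leading term of the formula in \cite{FGT} for the dimension of the base change subspace is the main term of Theorem \ref{main2}(2). Theorem \ref{main} gives a subspace of dimension $\gg d$ with a basis of closed embedded totally geodesic surfaces. Each of these surfaces is two-sided and non-separating, so it splits $\Gamma_d$ as an HNN-extension over a cocompact Fuchsian group.

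The difference between the two main terms in Theorem \ref{main2} is $\Delta\sum_n(n-3)/(24n^2)$, where $n>1$ runs over the products of the $\Delta_p$. Thus Theorem \ref{main3}(1) does not extend to all $d$. For example, when $\Delta$ is large and even, the span of the embedded surfaces has codimension $\gg\Delta$ in the span of the immersed ones.

\subsection{Theta series}
By the work of Kudla and Millson \cite{KM}, which generalizes that of Hirzebruch and Zagier \cite{HZ}, intersection numbers of a loop with totally geodesic surfaces are Fourier coefficients of a modular form of weight $2$. See Funke and Millson \cite{FM} for cusped hyperbolic manifolds. We arrange these numbers into vector-valued forms for $\SL(2,\Z)$, and compare three ranges of Fourier exponents. In the principal family, the exponents up to $1/4$ belong to embedded surfaces. The coefficients with exponent up to $1/6$ determine the form. Those with exponent up to $1/12$ are almost independent. For composite $\Delta$ there are further families, twisted by genus characters, in which fewer exponents belong to embedded surfaces. These produce the Euler product in $\kappa(d)$.

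Kernels twisted in this way go back to Asai \cite{As}. We integrate them using the error function, as in Zwegers \cite{Zw}, and unfold them as in Borcherds \cite{Bo}. For the lower bounds we need the adjoint theta lift to be nearly injective. Injectivity is known in many cases (see \cite{BF,MZ}), but we must treat all the twists together, and we give a direct argument. Our bound for forms of weight one uses the method of DeGeorge and Wallach \cite{DW}. Closed surfaces are detected by inert primes, following \cite{JR}.

\section{Preparation}\label{prep}

\subsection{Parametrization of totally geodesic surfaces}\label{parameter}
Let $V$ be the space of Hermitian matrices $v=\left(\begin{smallmatrix}a&B\\ \bar B&c\end{smallmatrix}\right)$ over $K$. We write $v=(a,B,c)$, and put
\[
Q_v(X,Y)=a|X|^2+\Tr(B\bar XY)+c|Y|^2,\qquad q(v)=|B|^2-ac .
\]
The form $q$ has signature $(3,1)$, and $(v,w)=q(v+w)-q(v)-q(w)$ is its bilinear form. Matrices act by $gv=(g^{-1})^*vg^{-1}$. For a point $x=(z,t)$ of the upper half-space $\HH^3$ let
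\[
h_v(x)=Q_v(z,1)/t+at .
\]
Then $h_{gv}(gx)=h_v(x)$ for $g\in\SL(2,\C)$, and
\begin{gather}
q(v)=|B+az|^2-aQ_v(z,1),\label{square}\\
q_x(v):=q(v)+\tfrac12h_v(x)^2=|B+az|^2+\tfrac12a^2t^2+\tfrac12Q_v(z,1)^2/t^2.\label{major}
\end{gather}
In particular $q_x$ is positive definite. If $q(v)>0$, then $P_v=\{h_v=0\}$ is a plane, with a positive side $h_v>0$. For $a\neq0$ it is bounded by the circle with center $-B/a$ and radius $\sqrt{q(v)}/|a|$. Its image $S_v$ in $\Omega_d$ is a totally geodesic surface, and all totally geodesic surfaces arise in this way. The surface $S_v$ is closed if and only if $Q_v$ is anisotropic over $K$, that is, if and only if $q(v)$ is not a norm from $K$ (see \cite[\S9.6]{MR} and \cite[\S3.1]{JR}).

Let $\fd=(\sqrt{-\Delta})$ be the different, and let
\[
L=\{(a,B,c):a,c\in\Z,\ B\in\OO\},\qquad L^\vee=\{(a,B,c):a,c\in\Z,\ B\in\fd^{-1}\}.
\]
The lattice $L^\vee$ is dual to $L$, and consists of the $v$ with $Q_v(\OO^2)\subset\Z$. The word \emph{primitive} refers to $L^\vee$. We put $r(v)=\Delta q(v)$, which is an integer for $v\in L^\vee$. Since $\bar B\equiv-B\pmod\OO$ for $B\in\fd^{-1}$, and $\bar X\equiv X\pmod\fd$ for $X\in\OO$, the upper right entry of $\gamma^*v\gamma$ is congruent to $B\det\gamma$ modulo $\OO$. Hence
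\begin{equation}\label{coset}
\gamma v\equiv v\pmod L\qquad(\gamma\in\Gamma_d,\ v\in L^\vee).
\end{equation}
The same holds for $L_p^\vee=L^\vee\otimes\Z_p$ and the group $\SL(2,R_p)$, where $R_p=\OO\otimes\Z_p$. We keep the notation $|X|^2=X\bar X$ over $R_p$.

If $p\nmid\Delta$, every unit of $\Z_p$ is a norm from $R_p$. If $p\mid\Delta$, the units that are norms form the kernel of a primitive quadratic character $\chi_p$ modulo $\Delta_p$. In that case write $\Delta_p=p^j$, and let $\fp$ be the maximal ideal of $R_p$. Then $\fd R_p=\fp^j$, $\Tr(\fp^{j-1})=p^{j-1}\Z_p$, and the norm maps $1+\fp^j$ onto $1+p^j\Z_p$.

Equivalence of integral Hermitian forms was studied by James and Maclachlan \cite{JM}. We prove the version that we need.

\begin{lemma}\label{local}
Let $v=(a,B,c)\in L_p^\vee$ be primitive, and let $U$ be the set of units of $\Z_p$ represented by $Q_v$ on $R_p^2$.
\begin{enumerate}
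\item If $u\in U$ and $B'\in B+R_p$, then $v$ is $\SL(2,R_p)$-equivalent to $(u,B',(|B'|^2-q(v))/u)$.
\item If $p\mid\Delta$ and $q(v)\in\Delta\Z_p$, then $B\in R_p$ and $U$ is a coset of $\ker\chi_p$. In all other cases $U=\Z_p^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vector at which $Q_v$ is a unit is unimodular, so it is the first column of a matrix in $\SL(2,R_p)$. We may therefore assume that $a=u$. By \eqref{coset} this does not change $B+R_p$, and translations change $B$ by an arbitrary element of $uR_p=R_p$. This proves (1).

By primitivity $U$ contains some $u$, and we take $a=u$. The set $U$ is stable under multiplication by norms of units, which settles the case $p\nmid\Delta$. Suppose that $p\mid\Delta$. If $B\notin R_p$, then $q(v)\notin\Z_p$, and the values $Q_v(1,Y)$ with $Y\in\fp^j$ cover $u+p^{j-1}\Z_p$ modulo $p^j$. So $\chi_p$ takes both values on $U$. If $B\in R_p$ we may take $B=0$, and then
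\[
Q_v/u=|X|^2-q(v)u^{-2}|Y|^2 .
\]
If $p^j\mid q(v)$, then $\chi_p$ is constant on $U$. Otherwise, for odd $p$ this form represents every non-zero residue modulo $p$, and for $p=2$ it represents $1+2^{j-1}$ modulo $2^j$. Again $\chi_p$ takes both values on $U$.
\end{proof}

For $p\mid\Delta$ and $v\in L_p^\vee$, put $\psi_p(v)=\chi_p(U)\in\{\pm1\}$ if $v$ is primitive in $L_p^\vee$ and $q(v)\in\Delta\Z_p$. Put $\psi_p(v)=0$ otherwise. The function $\psi_p$ is supported on $L_p$ and periodic modulo $\Delta L_p^\vee$, and
\begin{equation}\label{homog}
\psi_p(gv)=\psi_p(v),\qquad\psi_p(uv)=\chi_p(u)\psi_p(v)\qquad(g\in\GL(2,R_p),\ u\in\Z_p^\times).
\end{equation}

\begin{proposition}\label{orbits}
Let $v,w\in L^\vee$ be primitive, with $q(v)=q(w)>0$. Then $w\in\Gamma_dv$ if and only if $w\equiv v\pmod L$ and $\psi_p(w)=\psi_p(v)$ for all $p\mid\Delta$.
\end{proposition}

\begin{proof}
The conditions are necessary by \eqref{coset} and \eqref{homog}. If they hold, Lemma \ref{local} gives $g_p\in\SL(2,R_p)$ with $g_pv=w$ for every $p$. As indefinite quaternary forms over $\Q$, both $Q_v$ and $Q_w$ represent $1$. So $v$ and $w$ are $\SL(2,K)$-equivalent to $(1,0,-q(v))$, and $gv=w$ for some $g\in\SL(2,K)$. The stabilizer $H=\mathrm{SU}(v)$ is simply connected and non-compact at infinity. By strong approximation there is $h\in H(\Q)$ with $g_p^{-1}gh\in\SL(2,R_p)$ for all $p$. Then $gh\in\SL(2,\OO)$ takes $v$ to $w$.
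\end{proof}

\subsection{Detecting intersection}
Part (1) of the next lemma is the construction of Jung and Reid, essentially in the form given in \cite[Proposition 2.4]{LDZ}.

\begin{lemma}\label{embed}
\begin{enumerate}
\item If $v\in L^\vee$ and $0<q(v)\le1/4$, then $S_v$ is embedded.
\item There are $O(\Delta^{1/2+\epsilon})$ orbits of primitive $v$ with $q(v)>1/4$ and $S_v$ embedded. There are none if $\Delta$ is prime.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $q=q(v)$ and $r=r(v)$. If $w\in\Gamma_dv$, the planes $P_v$ and $P_w$ cross if and only if $|(v,w)|<2q$ \cite[Lemma 3.2]{JR}. By \eqref{coset} we have $(v,w)=2q-q(v-w)\in2q+\Z$, and (1) follows.

Let $v=(a_0,B_0,c_0)$ be as in (2). Let $n$ be the product of those $\Delta_p$ for which $\psi_p(v)\ne0$, so that $n^2\mid r$. Call a positive integer $a$ \emph{admissible} if it is prime to $r\Delta$ and $\chi_p(a)=\psi_p(v)$ for all $p\mid n$. For such an $a$ there is $B\in B_0+\OO$ with $|B|^2-q\in a\Z$, because $q$ is the norm of a unit at each prime dividing $a$. For every such $B$ the vector $(a,B,(|B|^2-q)/a)$ is primitive, since $\gcd(a,r)=1$. It lies in $\Gamma_dv$ by Proposition \ref{orbits}. Its circle cannot cross its translate by $1$, so
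\begin{equation}\label{radius}
q\le a^2/4 .
\end{equation}
If $\Delta=p$ is prime, then $\chi_p(-1)=-1$, so $a=1$ is admissible for $v$ or for $-v$. This contradicts \eqref{radius}.

In general, M\"obius inversion and the P\'olya--Vinogradov inequality give
\[
\sum_{\substack{a\le A\\ \gcd(a,r\Delta)=1}}\ \prod_{p\mid n}\bigl(1+\psi_p(v)\chi_p(a)\bigr)=A\prod_{p\mid r\Delta}\left(1-\frac1p\right)+O\bigl((r\Delta)^\epsilon\sqrt n\bigr).
\]
So some $a\ll(r\Delta)^\epsilon\sqrt n$ is admissible, and \eqref{radius} gives $r\ll n\Delta^{1+\epsilon}$.

Put $D=4r-\Delta>0$. Suppose that $D\equiv y^2\pmod a$ for an admissible odd prime $a$. Choose $B\in B_0+\OO$ congruent to $-\frac12+\frac y{2\sqrt{-\Delta}}$ modulo $a$. Then $|B|^2\equiv|B+1|^2\equiv q\pmod a$. The orbit of $v$ thus contains two circles of radius $\sqrt q/a$ whose centers are $1/a$ apart. They cross, because $q>1/4$. Hence there is no such prime $a$. By Dirichlet's theorem, the character of $\Q(\sqrt D)$ must then be a product of characters $\chi_p$ with $p\mid n$.

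It follows that $D/n$ is a positive integer of size $O(\Delta^{1+\epsilon})$ whose square-free part divides $n$. This leaves $O(\Delta^{1/2+\epsilon})$ possibilities for $(n,r)$. By Proposition \ref{orbits} and \eqref{nu} below, each accounts for at most $4^{\omega(\Delta)}$ orbits, where $\omega$ counts distinct prime factors.
\end{proof}

\subsection{Cohomology classes}\label{classes}
For $v\in L^\vee$ with $q(v)>0$, and $x\in\HH^3$, define
\begin{equation}\label{class}
[v](\gamma)=\frac12\sum_{w\in\Gamma_dv}\bigl(\sgn h_w(\gamma x)-\sgn h_w(x)\bigr)\qquad(\gamma\in\Gamma_d).
\end{equation}
The planes $P_w$ are locally finite by \eqref{major}, so the sum is finite. It is the signed number of times that a path from $x$ to $\gamma x$ crosses these planes. Hence it is independent of $x$, and $[v]$ lies in $\mathrm{Hom}(\Gamma_d,\Q)=H^1(\Gamma_d,\Q)$. This is the class of $S_v$. We have $[kv]=\sgn(k)[v]$, so one-sided surfaces have class zero. If $S_v$ is closed, a small horoball at each cusp misses all the $P_w$. In that case $[v]$ vanishes on parabolic elements, which means that it is cuspidal.

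From now on $m$ and $n$ denote coprime positive integers with
\[
mn=\Delta .
\]
Put $\chi_m=\prod_{p\mid m}\chi_p$, $\fd_m=(m,\sqrt{-\Delta})$ and $A_m=\OO/\fd_m$. Then $|A_m|=m$, and $\beta\mapsto n\beta/\sqrt{-\Delta}$ identifies $A_m$ with $\fd_m^{-1}/\OO$. For $\beta\in A_m$ define a $\Gamma_d$-invariant function on $L^\vee$ by
\[
\varphi_{m,\beta}(a,B,c)=\begin{cases}\prod_{p\mid n}\psi_p(a,B,c)&\text{if }B\in n\beta/\sqrt{-\Delta}+\OO,\\ 0&\text{otherwise.}\end{cases}
\]
On its support $r(v)=n^2s$ for an integer $s\equiv|\beta|^2\pmod m$, and $q(v)/n=s/m$. For $s>0$ put
\[
Z_m(s,\beta)=\sum_{\substack{v\in\Gamma_d\backslash L^\vee\\ r(v)=n^2s}}\varphi_{m,\beta}(v)\,[v].
\]
The surfaces in this sum are embedded if $s\le m/(4n)$, and closed if $s$ is not a norm from $K$.

\begin{lemma}\label{span}
Each class $[v]$ is a rational combination of the $Z_m(s,\beta)$ with $n^2s\le r(v)$.
\end{lemma}

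\begin{proof}
We use induction on $r=r(v)$, and may assume that $v$ is primitive. Let $\Sigma$ be the set of $p\mid\Delta$ with $\psi_p(v)\ne0$. For each $n$ composed of primes in $\Sigma$ there is a unique $\beta\in A_m$ with $\varphi_{m,\beta}(v)\neq0$. Summing over these $n$ gives
\[
\sum_n\varphi_{m,\beta}(v)Z_m(r/n^2,\beta)=\sum_{\substack{w\in\Gamma_d\backslash(v+L)\\ r(w)=r}}\ \prod_{p\in\Sigma}\bigl(1+\psi_p(v)\psi_p(w)\bigr)[w].
\]
By Proposition \ref{orbits}, the primitive $w$ contribute $2^{|\Sigma|}[v]$. The remaining terms are covered by the induction hypothesis.
\end{proof}

\section{Number theoretic lemmas}

\subsection{On quadratic residues}
We have
\begin{equation}\label{nu}
\nu_m(s):=\#\{\beta\in A_m:|\beta|^2\equiv s\ (\mathrm{mod}\ m)\}=\prod_{p\mid m}(1+\chi_p(s)).
\end{equation}
At an odd prime this counts square roots. At $2$ it is checked from the values of $X^2+dY^2$, with $X$ taken modulo $\Delta_2/2$ and $Y$ modulo $2$. By the P\'olya--Vinogradov inequality, for $k$ prime to $m$,
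\begin{equation}\label{PV}
\sum_{0<s\le X,\ k\mid s}\nu_m(s)=\frac Xk+O(m^{1/2+\epsilon}).
\end{equation}
As in \cite[\S4.1]{JR}, we use the following case of a theorem of Bourgain and Lindenstrauss.

\begin{theorem}[{\cite[Theorem 5.1]{BL}}]\label{BL}
For each $\epsilon>0$ there is $\alpha>0$ such that, for all large $\Delta$, the sum of $1/\ell$ over the inert primes $\ell\in[\Delta^\alpha,\Delta^{1/4+\epsilon}]$ exceeds $\frac12-\epsilon$.
\end{theorem}

\begin{lemma}\label{sieve}
Let $\mathcal N$ be the set of positive integers that are norms from $K$.
\begin{enumerate}
\item For $X=\Delta/12$ we have $\sum_{0<s\le X,\ s\notin\mathcal N}\nu_\Delta(s)\ge(\frac38-o(1))X$.
\item For $0<X\le m$ we have $\sum_{s\le X,\ s\in\mathcal N}\nu_m(s)\ll X\,\Pi(d)+\Delta^{3/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If an inert prime divides $s$ exactly once, then $s\notin\mathcal N$.

For (1), fix a small $\epsilon>0$. By Theorem \ref{BL} and Mertens' theorem, for large $\Delta$ there is a set $\mathcal P$ of inert primes in $[\Delta^\alpha,\Delta^{1/4-\epsilon}]$ with $\sigma:=\sum_{\ell\in\mathcal P}1/\ell=\frac12+O(\epsilon)$. By \eqref{PV} and Bonferroni's inequality, the $s\le X$ divisible by some $\ell\in\mathcal P$ have total weight at least $(\sigma-\sigma^2/2)X-O(\Delta^{1-\epsilon})$. Those divisible by $\ell^2$ for some $\ell\in\mathcal P$ have weight $o(X)$, again by \eqref{PV}. Now let $\epsilon\to0$.

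For (2), let $k$ be a square-free product of inert primes. By \eqref{PV}, the $s\le X$ that are divisible exactly once by each $\ell\mid k$ have weight
\[
X\prod_{\ell\mid k}(\ell^{-1}-\ell^{-2})+O(2^{\omega(k)}\Delta^{1/2+\epsilon}).
\]
Apply the upper bound sieve \cite[Chapter 6]{IK} to the inert primes $\ell\le\Delta^{1/10}$, with level $\Delta^{1/5}$. It bounds our sum by a constant times $X\prod_\ell(1-\ell^{-1}+\ell^{-2})+\Delta^{7/10+\epsilon}$. The product is $O(\Pi(d))$ by Mertens' theorem.
\end{proof}

\begin{lemma}\label{zeros}
Let $0<\delta<1/2$. If $L(s,\chi_\Delta)$ has no zero with $\mathrm{Re}(s)>1-\delta$ and $|\mathrm{Im}(s)|\le\log^4\Delta$, then $\Pi(d)\ll_\delta\sqrt{\log\log\Delta/\log\Delta}$.
\end{lemma}

\begin{proof}
Put $Y_0=(\log\Delta)^{4/\delta}$. For $Y_0\le Y\le\Delta$, the explicit formula \cite[Chapter 19]{Da}, truncated at height $\log^4\Delta$, gives
\[
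\sum_{\ell\le Y}\chi_\Delta(\ell)\log\ell\ll Y^{1-\delta}\log^2\Delta+Y/\log^2\Delta\ll Y/\log^2\Delta .
\]
So $\sum_{Y_0<\ell\le\Delta}\chi_\Delta(\ell)/\ell=O(1)$. The reciprocals of the ramified primes above $Y_0$ also have bounded sum. Hence the sum of $1/\ell$ over inert $\ell\le\Delta$ is at least $\frac12\log(\log\Delta/\log Y_0)-O(1)$.
\end{proof}

\subsection{On vector-valued modular forms}
Write $\ee(x)=e^{2\pi ix}$ and $\tau=u+iy$. Let $S$ and $T$ be the usual generators of $\SL(2,\Z)$, and let $\cF$ be its usual fundamental domain. The Weil representation $\rho_m$ of the quadratic form $|\beta|^2/m$ on $A_m$ acts unitarily on $\C[A_m]$ by
\[
\rho_m(T)\fe_\beta=\ee(|\beta|^2/m)\fe_\beta,\qquad
\rho_m(S)\fe_\beta=\frac1{G_m}\sum_{\beta'\in A_m}\ee(-\Tr(\bar\beta\beta')/m)\fe_{\beta'}.
\]
Here $G_m=\sum_\beta\ee(|\beta|^2/m)$, which by \eqref{nu} is the Gauss sum of $\chi_m$. We use some standard facts about $\rho_m$ (see \cite{Sch}). It factors through $\SL(2,\Z/m)$, and is the tensor product of the Weil representations $\rho_{m,p}$ of $\SL(2,\Z_p)$ attached to the $p$-parts of $A_m$. For $p\mid m$, the matrix $\mathrm{diag}(k,k^{-1})$ multiplies $\fe_0\in\rho_{m,p}$ by $\chi_p(k)$. For odd $p\mid m$, the representation $\rho_{m,p}$ is a sum of two irreducible representations of dimensions $(p\pm1)/2$.

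We also need the bound
\begin{equation}\label{trace}
|\tr\rho_m(\gamma)|\ll\|\gamma\|\sqrt m\qquad(\gamma\in\SL(2,\Z),\ \gamma\ne1).
\end{equation}
To see this, note that the operators $\fe_\beta\mapsto\ee(\Tr(\bar\beta\beta_2)/m)\fe_{\beta+\beta_1}$ form a basis of $\mathrm{End}\,\C[A_m]$. Conjugation by $\rho_m(\gamma)$ permutes them, up to roots of unity, through the linear action of $\gamma$ on $A_m^2$. So $|\tr\rho_m(\gamma)|^2$ is at most the number of fixed points of $\gamma$ on $A_m^2$. If $k$ is a non-zero entry of $\gamma-1$, this number is at most $mk^2$, because $A_m$ is generated by two elements.

Let $\cS_m$ be the space of holomorphic cusp forms of weight $2$ for $\SL(2,\Z)$ with representation $\rho_m$. Its elements have expansions
\[
f(\tau)=\sum_{\beta\in A_m}\ \sum_{\substack{s>0\\ s\equiv|\beta|^2\ (m)}}c_f(s,\beta)\,\ee(s\tau/m)\,\fe_\beta .
\]
Since $\rho_m(-1)\fe_\beta=\chi_m(-1)\fe_{-\beta}$, we have $c_f(s,-\beta)=\chi_m(-1)c_f(s,\beta)$. At most four elements $\beta$ satisfy $\beta=-\beta$.

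\begin{proposition}\label{forms}
\begin{enumerate}
\item $\dim\cS_m=m/24+O(m^{1/2+\epsilon})$.
\item If $f\in\cS_m$ has $c_f(s,\beta)=0$ whenever $s\le m/6$, then $f=0$.
\item The space of $f\in\cS_m$ with $c_f(s,\beta)=0$ whenever $s\le m/12$ has dimension $O(m/\log2m)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $W$ be the fixed space of $\rho_m(-1)$, so that $\dim W=m/2+O(1)$. Let $\ee(\alpha_i)$, with $0<\alpha_i\le1$, be the eigenvalues of $T$ on $W$. The dimension formula for vector-valued forms (see \cite{ES}) gives
\[
\dim\cS_m=\frac{\dim W}{12}+\sum_i\left(\frac12-\alpha_i\right)+\dim W^{\SL(2,\Z)}+O\bigl(|\tr(S|W)|+|\tr(ST|W)|\bigr).
\]
The sum is $\frac12\sum_{s=1}^m\nu_m(s)(\frac12-\frac sm)+O(1)$, which is $O(m^{1/2+\epsilon})$ by \eqref{PV}. Only multiples of $\fe_0$ are fixed by $T$, because $\nu_m(0)=1$. The traces are $O(\sqrt m)$ by \eqref{trace}.

(2) Let $\eta$ be Dedekind's function. Then $\|f/\eta^4\|$ is subharmonic and $\SL(2,\Z)$-invariant, and it tends to $0$ at the cusp. So it vanishes.

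(3) We may assume that $m$ is large. By \eqref{PV}, it costs $O(m/\log m)$ further linear conditions to require vanishing for all $s\le m/12+m/\log m$. Dividing by $\eta^2$ gives a space $\mathcal U$ of cusp forms of weight one, all of whose Fourier exponents exceed $1/\log m$. They transform under a twist $\sigma$ of $\rho_m$ by a character.

Put $Y=1+\log m$. For $F\in\mathcal U$, Parseval's identity shows that the region $y\ge Y$ of $\cF$ contributes to the squared Petersson norm at most $e^{-4\pi}$ times as much as the region $y\ge1$. Let $(F_i)$ be an orthonormal basis of $\mathcal U$. It is now enough to prove that
\begin{equation}\label{bergman}
\sum_iy\|F_i(\tau)\|^2\ll m/\log m\qquad(\tau\in\cF,\ y\le Y),
\end{equation}
since we can then integrate with respect to $du\,dy/y^2$.

Let $J$ be the usual automorphy factor, and lift $F\in\mathcal U$ to $G=\SL(2,\R)$ by $\tilde F(g)=J(g,i)^{-1}F(gi)$. Put $R=\frac1{20}\log m$. Let $k(g)$ be the complex conjugate of $2i/(J(g,i)(gi+i))$ when $\mathrm{dist}(gi,i)\le R$, and $0$ otherwise. On its support $|k(g)|=1/\cosh(\frac12\mathrm{dist}(gi,i))$, so $I:=\int_G|k|^2\asymp R$. The mean value property of holomorphic functions gives
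\[
I\tilde F(g)=\int_Gk(g^{-1}h)\tilde F(h)\,dh=\int_{\SL(2,\Z)\backslash G}\Bigl(\sum_{\gamma\in\SL(2,\Z)}k(g^{-1}\gamma h)\sigma(\gamma)\Bigr)\tilde F(h)\,dh .
\]
Apply Bessel's inequality to each row of this kernel, and unfold. With $\tau=gi$ we obtain
\[
I^2\sum_iy\|F_i(\tau)\|^2\ll\sum_\gamma\tr\sigma(\gamma)\int_Gk(g^{-1}\gamma h)\overline{k(g^{-1}h)}\,dh\le I\sum_{\mathrm{dist}(\gamma\tau,\tau)\le2R}|\tr\rho_m(\gamma)|.
\]
The matrices in the last sum have entries $O(Ye^R)$. By \eqref{trace}, that sum is at most $m+O((Ye^R)^5\sqrt m)\ll m$. This proves \eqref{bergman}.
\end{proof}

\begin{corollary}\label{rank}
Let $\mathcal J$ be any set of integers in $[1,m/12]$. The functionals $f\mapsto c_f(s,\beta)$ on $\cS_m$ with $s\in\mathcal J$ span a space of dimension $\frac12\sum_{s\in\mathcal J}\nu_m(s)+O(m/\log2m)$.
\end{corollary}

\begin{proof}
Keep one $\beta$ from each pair $\pm\beta$. There are then $m/24+O(m^{1/2+\epsilon})$ functionals with $s\le m/12$. By Proposition \ref{forms}(1) and (3), the linear relations among them form a space of dimension $O(m/\log2m)$. The same is therefore true of any subfamily.
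\end{proof}

\subsection{On coefficients at principal primes}

\begin{proposition}\label{primes}
Fix non-zero complex numbers $w_m$. Consider the elements $(f_m)\in\bigoplus_m\cS_m$ such that
\begin{equation}\label{vanish}
\sum_mw_m\,c_{f_m}(|\varpi|^2,\varpi)=0
\end{equation}
for every $\varpi\in\OO$ whose norm is a prime not dividing $\Delta$. They form a space of dimension $O(\Delta^{1/2+\epsilon})$.
\end{proposition}

\begin{proof}
We use the standard dictionary between newforms and automorphic representations \cite{Ge}. Let $C$ denote a class of weight $2$ newforms under twisting by Dirichlet characters. Let $\mathcal V_C$ be the span of the functions $g(k\tau)$ with $g\in C$ and $k\in\Q_{>0}$. The space of all weight $2$ cusp forms on congruence subgroups is $\bigoplus_C\mathcal V_C$. Each $\mathcal V_C$ is stable under $\SL(2,\Z)$, and is a quotient of the finite part $\bigotimes_p\pi_p$ of the representation attached to any $g\in C$. Accordingly $\cS_m=\bigoplus_C\cS_{m,C}$, and
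\begin{equation}\label{mult}
\dim\cS_{m,C}\le\prod_p\dim(\pi_p\otimes\rho_{m,p})^{\SL(2,\Z_p)}.
\end{equation}
If $f_\beta$ is a component of $f\in\cS_m$, then $f_\beta(m\tau)$ is a cusp form on $\Gamma_0(m^2)\cap\Gamma_1(m)\subset\SL(2,\Z)$. So if $\cS_{m,C}\ne0$, we can choose $g_C\in C$ of level dividing $m^2$ and with character defined modulo $m$. Its representation has a vector fixed by the principal congruence subgroup of level $m$ in $\GL(2,\hat\Z)$.

\smallskip\noindent\textbf{Step 1: each $C$ occurs for at most one $m$.}
Suppose that $\cS_{m,C}\ne0$. If $p\nmid m$, then $g_C$ is unramified at $p$. If $p\mid m$, we claim that no member of $C$ is unramified at $p$. The restriction of an unramified $\pi_p$ to $\SL(2,\Z_p)$ is induced from the trivial character of the upper triangular subgroup. So the factor at $p$ in \eqref{mult} would be the dimension of the subspace of $\rho_{m,p}$ fixed by that subgroup. This subspace is zero: only multiples of $\fe_0$ are fixed by $T$, and the diagonal matrices act on $\fe_0$ through $\chi_p\ne1$. This proves the claim, and so $C$ determines $m$.

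\smallskip\noindent\textbf{Step 2: classes with complex multiplication contribute $O(\Delta^{1/2+\epsilon})$ to $\sum_m\dim\cS_m$.}
Take $g=g_C$ in \eqref{mult}. The factors with $p\nmid m$ equal $1$. For $p\mid m$, consider a vector of $\pi_p$ fixed by the principal congruence subgroup of level $\Delta_p$ in $\SL(2,\Z_p)$. It is also fixed by the scalars in $1+\Delta_p\Z_p$, and hence by the principal congruence subgroup of level $2\Delta_p$ in $\GL(2,\Z_p)$. Such vectors form a space of dimension at most $p+1$ for odd $p$, and of bounded dimension for $p=2$. So every factor in \eqref{mult} is bounded, and $\dim\cS_{m,C}\ll\Delta^\epsilon$.

Now let $p\ge5$ divide $m$. The representation $\pi_p$ has depth zero. Its fixed vectors of level $p$ form a principal series, twisted Steinberg or cuspidal representation of $\GL(2,\mathbb F_p)$, parametrized by the two characters through which inertia acts in the Langlands parameter of $\pi_p$ (see \cite{BH}). By \eqref{mult}, its restriction to $\SL(2,\mathbb F_p)$ has a constituent of dimension $(p\pm1)/2$. This happens only when the ratio of the two characters is quadratic.

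Suppose that $g_C$ comes from a Hecke character $\xi$ of an imaginary quadratic field $E$, and let $\xi^c$ be the Galois conjugate of $\xi$. The field $E$ is unramified outside $\Delta$. So there are $O(\Delta^\epsilon)$ possible fields, each of class number $O(\Delta^{1/2+\epsilon})$. The character $\xi/\xi^c$ has a fixed infinity type and is unramified outside $m$. It has bounded conductor above $2$ and $3$, and by the previous paragraph it has order at most $2$ on the local units above every other prime. There are therefore $O(\Delta^{1/2+\epsilon})$ possibilities for $\xi/\xi^c$. This character determines $C$, because a Galois invariant character of finite order of $E$ is the composite of a Dirichlet character with the norm.

\smallskip\noindent\textbf{Step 3: a solution of \eqref{vanish} has no component without complex multiplication.}
By Step 1 we may write the solution as $\sum_Cf_C$, with $f_C\in\cS_{m(C),C}$. Let $a_C(s)$ be the coefficients of $g_C$, and write $m=m(C)$. The newforms in $C$ of level dividing $m^2$ are twists of $g_C$ by characters unramified outside $m$. Hence, for $s$ prime to $m$,
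\[
c_{f_C}(s,\beta)=\alpha_C(s,\beta)\,a_C(s),
\]
where $\alpha_C(s,\beta)$ is periodic in $s$ modulo a power of $m$. Let $N$ be a positive power of $\Delta$ divisible by all these periods.

Fix $\lambda\in\OO$ prime to $\Delta$, and put $u_C=w_{m(C)}\alpha_C(|\lambda|^2,\lambda)$. By \eqref{vanish}, we have $\sum_Cu_Ca_C(|\varpi|^2)=0$ for all $\varpi\equiv\lambda\pmod N$ of prime norm. Identify $\C$ with $\overline\Q_\ell$ for some prime $\ell$, and let $\varrho_C$ be the Galois representation attached to $g_C$. Let $K_N$ be the ray class field of $K$ modulo $N$, and let $\sigma_0\in\mathrm{Gal}(\overline\Q/K)$ lift the Artin symbol of $(\lambda)$. Primes of degree one have density one in $K$, so Chebotarev's theorem gives
\begin{equation}\label{galois}
\sum_Cu_C\tr\varrho_C(\sigma_0\sigma)=0\qquad(\sigma\in\mathrm{Gal}(\overline\Q/K_N)).
\end{equation}
Choose an open normal subgroup $H$ of $\mathrm{Gal}(\overline\Q/\Q)$ that fixes $K_N$ and all the fields of complex multiplication that occur. If $C$ has complex multiplication, then $\varrho_C|_H$ is a sum of characters. Otherwise $\varrho_C|_H$ is irreducible, by Ribet \cite[\S4]{Ri}. These irreducible restrictions are pairwise non-isomorphic, since by Schur's lemma an isomorphism would make the two newforms twists of each other. By linear independence of matrix coefficients, \eqref{galois} forces $u_C=0$ for each $C$ without complex multiplication.

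Fix such a $C$. Let $\beta\in A_m$ be a unit and let $s\equiv|\beta|^2\pmod m$. The norm maps $1+\fp^j$ onto $1+p^j\Z_p$, so we can choose $\lambda$ above with $\lambda\equiv\beta\pmod{\fd_m}$ and with $|\lambda|^2$ congruent to $s$ modulo the period of $\alpha_C$. Thus $c_{f_C}(s,\beta)=0$. The values of $f_C$ therefore span a subrepresentation of $\rho_m$ that is orthogonal to $\fe_\beta$ for all units $\beta$.

It remains to show that these $\fe_\beta$ generate $\rho_m$. It suffices to do this for each $\rho_{m,p}$, that is, to show that a subrepresentation $W$ consisting of functions supported on $\fp/\fp^j$ is zero. Take $\beta_0\in\fp^{j-1}\setminus\fp^j$. Since $W$ is stable under $S$, its elements are invariant under translation by $\beta_0$. But for $\beta\in\fp$,
\[
|\beta+\beta_0|^2\equiv|\beta|^2+|\beta_0|^2\not\equiv|\beta|^2\pmod{p^j}.
\]
So a function supported on $\fp/\fp^j$ and its image under $T$ cannot both be invariant, unless the function is zero. Hence $f_C=0$, and the proposition follows from Step 2.
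\end{proof}

\section{The Bianchi groups I: Modularity and upper bounds}\label{upper}

\subsection{The theta kernel}
Give the lattice $M=\{(a,B,c):a,c\in n\Z,\ B\in\fd_n\}$ the integral quadratic form $q/n$. Its dual is $M^\#=\{(a,B,c):a,c\in\Z,\ B\in\fd_m^{-1}\}$, and there is an orthogonal decomposition
\[
M^\#/M=(L/M)\oplus A_m,\qquad L/M=\bigoplus_{p\mid n}L_p/\Delta L_p^\vee .
\]
Here $\beta\in A_m$ corresponds to $(0,n\beta/\sqrt{-\Delta},0)$, on which $q/n$ equals $|\beta|^2/m$. The function $\varphi_{m,\beta}$ is the product of $\psi=\prod_{p\mid n}\psi_p$ on $L/M$ and the indicator function of $\beta$ on $A_m$.

\begin{lemma}\label{invariant}
The vector $\psi\in\C[L/M]$ is fixed by the Weil representation of $L/M$.
\end{lemma}

\begin{proof}
It is fixed by $T$, because $q/n$ is integral on its support. The conjugates of $T$ generate $\SL(2,\Z)$, so it suffices to show that $\psi$ is an eigenvector of $S$. For this we show that each $\psi_p$ is an eigenvector of the Fourier transform on $L_p/\Delta L_p^\vee$. An element of $\GL(2,R_p)$ multiplies $q$ by the norm of a unit, so the Fourier transform preserves the two properties \eqref{homog}. It is therefore enough to prove that any function $\phi$ on $L_p/\Delta L_p^\vee$ with these properties is a multiple of $\psi_p$.

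Write a non-zero $w\in L_p$ as $p^kw_0$, with $k\ge0$ and $w_0=(a,B,c)$ primitive in $L_p^\vee$. Choose a unit $\mu\equiv1\pmod{\Delta_p/p}$ with $\chi_p(\mu)=-1$. Suppose first that $\psi_p(w_0)=0$. The vector $\mu w_0$ is $\GL(2,R_p)$-equivalent to $(\mu a,B,c/\mu)$, which by Lemma \ref{local} is equivalent to $w_0$. So $\phi(w)=\phi(\mu w)=-\phi(w)$, and $\phi(w)=0$. If $\psi_p(w_0)\ne0$, then Lemma \ref{local} gives $\phi(w)=\psi_p(w_0)\phi(p^k,0,0)$. This vanishes for $k\ge1$, because then $\mu p^k\equiv p^k\pmod{\Delta_p}$. Thus $\phi=\phi(1,0,0)\psi_p$.
\end{proof}

Define a closed $\Gamma_d$-invariant $1$-form on $\HH^3$, with values in $\C[A_m]$, by
\begin{equation}\label{theta}
\theta_m(\tau)=\sqrt{\frac yn}\sum_{\beta\in A_m}\sum_{v\in L^\vee}\varphi_{m,\beta}(v)\,e^{-\pi yh_v^2/n}\,\ee(q(v)\tau/n)\,dh_v\ \fe_\beta .
\end{equation}
The series converges by \eqref{major}. A point $x\in\HH^3$ splits $V\otimes\R$ into the positive definite space $\{v:h_v(x)=0\}$ and its negative definite complement. If $v=v^++v^-$ accordingly, then $q(v^-)=-h_v(x)^2/4$, and $dh_v$ at $x$ is a linear function of $v^+$. So $\theta_m$ comes from the Siegel theta series of $M$ with a linear polynomial in $v^+$, by multiplying by $\sqrt{y/n}$ and pairing with $\psi$. That series has weight $(\frac52,\frac12)$ for the Weil representation of $M^\#/M$ \cite[Theorem 4.1]{Bo}. By Lemma \ref{invariant}, $\theta_m$ transforms in $\tau$ with weight $2$ and representation $\rho_m$.

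\begin{proposition}\label{modular}
For $\gamma\in\Gamma_d$ and $x\in\HH^3$,
\[
\Theta_m(\gamma):=\int_x^{\gamma x}\theta_m=\sum_{\beta\in A_m}\sum_{s>0}Z_m(s,\beta)(\gamma)\,\ee(s\tau/m)\,\fe_\beta .
\]
In particular $\Theta_m(\gamma)\in\cS_m$.
\end{proposition}

\begin{proof}
Write $\int_0^Xe^{-\pi\xi^2}d\xi=\frac12\sgn X+E(X)$, so that $|E(X)|\le e^{-\pi X^2}$, and integrate \eqref{theta} term by term. By \eqref{major}, the series
\[
\sum_v\varphi_{m,\beta}(v)\,E\bigl(\sqrt{y/n}\,h_v(x)\bigr)\,\ee(q(v)\tau/n)
\]
converges absolutely. It is $\Gamma_d$-invariant in $x$, so its values at the two endpoints cancel. What remains in the component $\beta$ is
\[
\frac12\sum_v\varphi_{m,\beta}(v)\bigl(\sgn h_v(\gamma x)-\sgn h_v(x)\bigr)\ee(q(v)\tau/n).
\]
If $q(v)\le0$, then $h_v$ has constant sign by \eqref{major}. Grouping the other terms into orbits and using \eqref{class} gives the result.
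\end{proof}

\subsection{Upper bounds}
Put $X_\Delta=\Delta/12$, and $X_m=m/(4n)$ for $n>1$. Since $n>1$ implies $n\ge3$, we always have $X_m\le m/12$. Also
\begin{equation}\label{kappa}
\frac12\sum_mX_m=\frac\Delta{24}+\sum_{n>1}\frac\Delta{8n^2}=\kappa(d)\Delta,\qquad\sum_mm=\prod_{p\mid\Delta}(\Delta_p+1).
\end{equation}

\begin{corollary}\label{upperbounds}
The span of the immersed totally geodesic surfaces has dimension at most $\sum_m\dim\cS_m$. The span of the embedded ones has dimension at most $\kappa(d)\Delta+O(\Delta^{1/2+\epsilon})$.
\end{corollary}

\begin{proof}
By Proposition \ref{modular}, the $Z_m(s,\beta)$ with $m$ fixed span a space of dimension at most $\dim\cS_m$. The first claim now follows from Lemma \ref{span}.

By Lemmas \ref{embed}(2) and \ref{span}, all but $O(\Delta^{1/2+\epsilon})$ of the embedded surfaces lie in the span of the $Z_m(s,\beta)$ with $s\le m/(4n)$. For each $m$, these classes span a space of dimension at most $X_m/2+O(\Delta^{1/2+\epsilon})$. For $n=1$ this follows from Proposition \ref{forms}(1). For $n>1$ it follows from \eqref{PV}, since $Z_m(s,-\beta)=\pm Z_m(s,\beta)$. Now apply \eqref{kappa}.
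\end{proof}

\section{The Bianchi groups II: Independence and lower bounds}\label{lower}

\subsection{Almost all modular forms come from loops}

\begin{theorem}\label{onto}
The vectors $(\Theta_m(\gamma))_m$, for $\gamma\in\Gamma_d$, span a subspace of codimension $O(\Delta^{1/2+\epsilon})$ in $\bigoplus_m\cS_m$.
\end{theorem}

\begin{proof}
Let $(f_m)$ be orthogonal to all these vectors for the Petersson product. By Proposition \ref{primes}, it suffices to show that $(f_m)$ satisfies \eqref{vanish} for some fixed non-zero $w_m$. In the estimates below, constants may depend on $d$ and on $(f_m)$. Consider the closed $\Gamma_d$-invariant $1$-form
\[
\Lambda=\sum_m\int_\cF\langle\theta_m(\tau),f_m(\tau)\rangle\,du\,dy .
\]
By assumption its periods vanish. So $\Lambda=dF$ for a $\Gamma_d$-invariant function $F$ on $\HH^3$.

\smallskip\noindent\textbf{Step 1: $\Lambda=0$.}
In the hyperbolic metric, $\nabla^2h_v=3h_v$ and $|dh_v|^2=h_v^2+4q(v)$. Let $\theta_m'$ be the series \eqref{theta} with $dh_v$ replaced by $yh_v$. By \cite[Theorem 4.1]{Bo} and Lemma \ref{invariant}, it has weight $0$ and representation $\rho_m$. Both $\operatorname{div}\theta_m$ and $4i\,\partial\theta_m'/\partial\tau$ are given by \eqref{theta} with $dh_v$ replaced by
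\[
h_v\left(3-\frac{2\pi y}n\bigl(h_v^2+4q(v)\bigr)\right).
\]
Stokes' theorem, applied to the $\SL(2,\Z)$-invariant form $\langle\theta_m',f_m\rangle\,d\bar\tau$, now gives $\operatorname{div}\Lambda=0$. So $F$ is harmonic.

Move any given cusp to $\infty$ by an element of $\SL(2,K)$. This replaces $L^\vee$ by a commensurable lattice. From \eqref{major} and the inequality $|dh_v|^2\le4q_x(v)$, we get $|\theta_m|\ll t\sqrt y$ for $t\ge1$ and $\tau\in\cF$. Hence $|dF|\ll t$, and so $F\ll t$. A periodic harmonic function of polynomial growth has the form $c_0+c_1t^2$ plus exponentially decaying terms. Therefore $F$ is bounded. The cross-section of the cusp at height $t$ has area $O(t^{-2})$, so the boundary terms in Green's formula for $\int_{\Omega_d}|dF|^2$ are $O(1/t)$. It follows that $\Lambda=0$.

\smallskip\noindent\textbf{Step 2: the Fourier coefficients of $\Lambda$.}
Let $\theta_m^{\bar z}$ be the coefficient of $d\bar z$ in $\theta_m$. Put $c'=Q_v(z,1)=c+a|z|^2+\Tr(B\bar z)$. By \eqref{square}, the term of $v$ in $\theta_m^{\bar z}$ is $\sqrt{y/n}\,\varphi_{m,\beta}(v)\fe_\beta$ times
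\[
\frac{B+az}t\ \ee\left(\frac{|B+az|^2\tau-uac'}n\right)\exp\left(-\frac{\pi y}n\Bigl(a^2t^2+\frac{c'^2}{t^2}\Bigr)\right).
\]
Poisson summation over $c$, in each residue class modulo $n$, gives
\begin{equation}\label{poisson}
\theta_m^{\bar z}=\sum_{(a,k)\in\Z^2}\exp\left(-\frac{\pi t^2|a\tau+k|^2}{ny}\right)\vartheta_{a,k}(\tau,z),
\end{equation}
where
\[
\vartheta_{a,k}=\frac1n\sum_{\beta,\,B}\ \sum_{c\bmod n}\varphi_{m,\beta}(a,B,c)\,(B+az)\,\ee\left(\frac{|B+az|^2\tau+kc'}n\right)\fe_\beta .
\]
The functions $\vartheta_{a,k}$ do not depend on $t$, and they are $O(1+y^{-3/2})$ uniformly in $a$, $k$ and $z$.

For generic $\tau$, the number $|a\tau+k|^2/y$ determines $(a,k)$ up to sign. The series \eqref{poisson} is modular for every $t$, so we may compare coefficients of Dirichlet series in $t^2$. This gives
\[
\vartheta_{(a,k)g}+\vartheta_{-(a,k)g}=\rho_m(g)^{-1}(\vartheta_{a,k}+\vartheta_{-a,-k})|_2\,g\qquad(g\in\SL(2,\Z)).
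\]
Thus $\theta_m^{\bar z}-\vartheta_{0,0}$ is the Poincar\'e series formed from the terms of \eqref{poisson} with $a=0$ and $k\neq0$.

Now $\varphi_{m,\beta}(0,B,c)$ equals $\chi_n(c)$ if $B=n\lambda/\sqrt{-\Delta}$ for some $\lambda\in\OO$ that reduces to $\beta$, and it vanishes otherwise. Write $E_\lambda(z)=\ee(\Tr(\lambda\bar z/\sqrt{-\Delta}))$. Then
\[
\vartheta_{0,k}=\frac{G_n\chi_n(k)}{\sqrt{-\Delta}}\sum_{\lambda\in\OO}\lambda\,\ee(|\lambda|^2\tau/m)\,E_{k\lambda}(z)\,\fe_\lambda .
\]
The bound for $\vartheta_{0,k}$ allows us to unfold. Up to a term independent of $z$, the integral $\int_\cF\langle\theta_m^{\bar z},f_m\rangle\,du\,dy$ equals
\[
\frac{G_n}{\sqrt{-\Delta}}\sum_{k\ne0}\sum_{\lambda\ne0}\chi_n(k)\,\lambda\,\overline{c_{f_m}(|\lambda|^2,\lambda)}\,E_{k\lambda}(z)\int_0^\infty\exp\left(-\frac{\pi t^2k^2}{ny}-\frac{4\pi|\lambda|^2y}m\right)dy .
\]
The last integral is $\sqrt{m/n}\,|k/\lambda|\,tK_1(4\pi|k\lambda|t/\sqrt\Delta)$, where $K_1$ is the Bessel function.

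If $\varpi$ has prime norm, then $k\lambda=\varpi$ only for $(k,\lambda)=\pm(1,\varpi)$. These two terms are equal, because $\chi_m(-1)\chi_n(-1)=-1$. So the coefficient of $E_\varpi(z)\,d\bar z$ in $\Lambda$ is
\[
\frac{2\varpi\,tK_1(4\pi|\varpi|t/\sqrt\Delta)}{|\varpi|\sqrt{-\Delta}}\sum_mG_n\sqrt{\frac mn}\ \overline{c_{f_m}(|\varpi|^2,\varpi)} .
\]
It vanishes by Step 1. This is \eqref{vanish} with $w_m=\overline{G_n}\sqrt{m/n}$.
\end{proof}

\subsection{Counting independent surfaces}
Proposition \ref{modular} and Theorem \ref{onto} have the following consequence. For any family of triples $(m,s,\beta)$, the rank of the classes $Z_m(s,\beta)$ differs by $O(\Delta^{1/2+\epsilon})$ from the rank of the corresponding coefficient functionals on $\bigoplus_m\cS_m$.

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
Taking all triples, we obtain Theorem \ref{main2}(2) from Lemma \ref{span}, Proposition \ref{forms}(1) and \eqref{kappa}. The upper bounds in Theorems \ref{main} and \ref{main2}(1) are contained in Corollary \ref{upperbounds}.

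For the lower bounds, choose a set $\mathcal J_m$ of integers in $[1,X_m]$ for each $m$ with $n\le\log\Delta$. By Lemma \ref{embed}(1), the $Z_m(s,\beta)$ with $s\in\mathcal J_m$ are combinations of classes of embedded surfaces. By Corollary \ref{rank} and the consequence above, their rank is
\begin{equation}\label{count}
\frac12\sum_{n\le\log\Delta}\ \sum_{s\in\mathcal J_m}\nu_m(s)+O\left(\Delta\frac{\log\log\Delta}{\log\Delta}\right).
\end{equation}
First let $\mathcal J_m$ consist of all the integers in $[1,X_m]$. Since $\sum_{n>\log\Delta}X_m\ll\Delta/\log\Delta$, formulas \eqref{PV} and \eqref{kappa} show that the first term in \eqref{count} is $\kappa(d)\Delta+O(\Delta/\log\Delta)$. This proves Theorem \ref{main2}(1).

Next remove the norms from each $\mathcal J_m$. All the surfaces involved are now closed, so \eqref{count} is a lower bound for $b(d)$. By Lemma \ref{sieve}(2), the first term has decreased by $O(\Delta\,\Pi(d)+\Delta^{3/4}\log\Delta)$. This proves the formula in Theorem \ref{main}. Finally, by Lemma \ref{sieve}(1), the term $n=1$ alone contributes at least
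\[
\frac12\left(\frac38-o(1)\right)\frac\Delta{12}=\left(\frac1{64}-o(1)\right)\Delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{asymp}]
By Theorem \ref{main}, it suffices to verify the hypothesis of Lemma \ref{zeros}. Given \cite{OAI}, it holds for all $d$ with $\delta=1/8$. For the first assertion we use the zero density theorem \cite[Theorem 12.2]{Mo}. The $L$-functions of the primitive characters of conductor at most $Q$ have in total $\ll(Q^2H)^{3\delta}(\log QH)^{O(1)}$ zeros with $\mathrm{Re}(s)>1-\delta$ and $|\mathrm{Im}(s)|\le H$. So the hypothesis fails for only $O_\delta(X^{7\delta})$ values of $d\le X$, and we take $\delta=\epsilon/7$.
\end{proof}

\section{Prime discriminants}\label{prime}
In this section $d=\Delta$ is a prime congruent to $3$ modulo $4$, and we prove Theorem \ref{main3}.

\subsection{Embedded surfaces span}
Here $m$ is $1$ or $d$. The space $\cS_1$ of weight $2$ cusp forms of level one is zero, so every $Z_1(s,\beta)$ vanishes by Proposition \ref{modular}. By Proposition \ref{forms}(2), the coefficient functionals with $s\le d/6$ span the dual of $\cS_d$. Hence every $Z_d(s,\beta)$ is a linear combination of those with $s\le d/6$. The classes are rational, so the combination may be taken to be rational. The surfaces that occur in it are embedded by Lemma \ref{embed}(1). With Lemma \ref{span}, this proves Theorem \ref{main3}(1). \qed

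\subsection{Closed embedded surfaces need not span}
Suppose that $d\not\equiv19\pmod{24}$. Then $3$ or $2$ splits in $K$, so for some $k\in\{3,4\}$ there is an integer $x_0$ with $x_0^2\equiv-d\pmod{4k}$. Put
\[
\alpha=\frac{x_0+\sqrt{-d}}{2k}.
\]
Then $k\alpha\in\OO$ and $k|\alpha|^2\in\Z$, so $kQ_w(\alpha,1)\in\Z$ for all $w\in L^\vee$. The same holds for $-\alpha$. The cusps $\pm\alpha$ determine the same ideal class, so some $\gamma\in\Gamma_d$ takes $\alpha$ to $-\alpha$. We show that the class of every closed embedded surface vanishes on $\gamma$, while the class of some closed immersed surface does not.

Let $S_v$ be closed. For $w=(a,B,c)\in\Gamma_dv$, the numbers $a$ and $Q_w(\pm\alpha,1)$ are non-zero. Take $x$ in \eqref{class} inside a small horoball at $\alpha$. By \eqref{square},
\begin{equation}\label{loop}
[v](\gamma)=\sum_{\substack{w\in\Gamma_dv\\ |B+a\alpha|^2<q(v)}}\sgn a\ -\sum_{\substack{w\in\Gamma_dv\\ |B-a\alpha|^2<q(v)}}\sgn a .
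\end{equation}
If either sum is non-empty, then \eqref{square} gives $q(v)\ge|aQ_w(\pm\alpha,1)|\ge1/k\ge1/4$. On the other hand, if $v$ is primitive and $S_v$ is embedded, then $q(v)<1/4$, by Lemma \ref{embed}(2) and because $d$ is odd. So $[v](\gamma)=0$ for every closed embedded surface.

We now construct the immersed surface. Let $B_1=(k|\alpha|^2+1)/\sqrt{-d}$, so that $\Tr(B_1k\bar\alpha)=-k|\alpha|^2-1$. For each $B_0\in B_1+k\fd^{-1}$ there is then a vector $v_0=(1,B_0,c_0)\in L^\vee$ with $Q_{v_0}(\alpha,1)=-1/k$. Writing $\zeta_0=B_0+\alpha$, we have
\[
q_0:=q(v_0)=|\zeta_0|^2+1/k .
\]
For large $d$, Theorem \ref{BL} provides an inert prime $\ell$ with $3<\ell\le d^{1/3}$. Choose $B_0$ modulo $k\ell\fd^{-1}$ so that $q_0\equiv0\pmod\ell$. Since $\fd^{-1}$ contains $1$ and $1/\sqrt{-d}$, we can arrange that $|\zeta_0|\ll\ell$. The element $\zeta_0$ is a unit at $\ell$, so adding one of $k\ell$ and $k\ell/\sqrt{-d}$ to $B_0$ changes $q_0$ modulo $\ell^2$. We may therefore assume that $\ell$ divides $q_0$ exactly once. Then $q_0$ is not a norm, and $q_0\ll d^{2/3}$.

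Sum \eqref{loop} over the orbits of vectors $v\in v_0+L$ with $q(v)=q_0$. All of these give closed surfaces. By the symmetry $(a,B,c)\mapsto(-a,B,-c)$, the total is $2\sum\sgn a$, where the sum is over the $(a,B,c)\in v_0+L$ with $|B|^2-ac=q_0$ for which $\zeta=B+a\alpha$ satisfies $|\zeta|^2<q_0$.

For such a vector, the imaginary part of $\zeta-\zeta_0$ lies in $\frac{\sqrt d}{2k}(a-1+k\Z)$, while $|\zeta-\zeta_0|\ll d^{1/3}$. For large $d$ this forces $a\equiv1\pmod k$, and hence $\zeta\in\zeta_0+\OO$. Conversely, fix $\zeta\in\zeta_0+\OO$ with $|\zeta|^2<q_0$, let $a\equiv1\pmod k$, and put $B=\zeta-a\alpha\in B_0+\OO$. Then $|B|^2-q_0$ is an integer, and
\[
N_\zeta:=k(q_0-|\zeta|^2)=-k(|B|^2-q_0)-a\bigl(\Tr(Bk\bar\alpha)+ak|\alpha|^2\bigr).
\]
So $N_\zeta$ is a positive integer, and $c=(|B|^2-q_0)/a$ is an integer if and only if $a\mid N_\zeta$. The contribution of $\zeta$ is therefore
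\[
\sum_{\substack{a\in\Z,\ a\mid N_\zeta\\ a\equiv1\ (k)}}\sgn a=\sum_{0<a\mid N_\zeta}\left(\frac{-k}a\right).
\]
This is the number of ideals of norm $N_\zeta$ in $\Q(\sqrt{-k})$. It is never negative, and it equals $1$ for $\zeta=\zeta_0$. Hence the total is positive, and $[v](\gamma)\ne0$ for some closed surface $S_v$. This proves Theorem \ref{main3}(2). \qed

\end{document}
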